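\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\ptypes}{\mathcal{P}}
\newcommand{\ptype}{\mathrm{ptype}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\aop}{\mathsf{op}}
\newcommand{\restrict}{\mathsf{restrict}}
\newcommand{\rename}{\mathsf{rename}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\net}{\mathsf{N}}
\newcommand{\pre}[1]{{}^\bullet{#1}}
\newcommand{\post}[1]{{#1}^\bullet}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\pspace}{\textsf{PSPACE}}
\newcommand{\exptime}{\textsf{EXPTIME}}
\newcommand{\twoexptime}{\textsf{2EXPTIME}}
\newcommand{\lab}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Small Summaries for the Verification of Structured Parameterized Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give short proofs of the two verification results of Bozga, Iosif, Sangnier and Villani on process networks generated by hyperedge-replacement grammars. Both proofs evaluate the grammar on networks of bounded size. Merging nodes of the same type gives the counting abstraction and its soundness. For pebble-passing systems, a target involving $K$ processes is coverable if and only if it is coverable on some $2K$ nodes, once paths are replaced by edges. This gives a new proof that coverability is in \twoexptime, and a direct reduction shows that it is \pspace-hard. For unary targets we also close the gap between these bounds: the problem is \exptime-complete.
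\end{abstract}

\section{Introduction}

A protocol is usually meant to run on a whole family of networks, such as all rings or all trees. A hyperedge-replacement (HR) grammar describes such a family by finitely many rules for gluing small networks into larger ones. When each node runs a finite-state process, the basic safety question is whether some network of the family can bring prescribed numbers of processes into prescribed states.

Bozga, Iosif, Sangnier and Villani~\cite{BISV} show that this question is undecidable in general, and then prove two positive theorems. The first is that finitely many computable Petri nets over-approximate the whole family. The second is that, for \emph{pebble-passing systems}, coverability is in \twoexptime\ and \pspace-hard.

\paragraph{Contributions}
Our main result is a simpler proof of the second theorem (Theorem~\ref{thm:pebble}). The upper bound in~\cite{BISV} first characterizes fireable subsequences. It then bounds how often a run crosses a node, using an algorithm that splits the run into interleavings of forward and backward paths. Finally, it builds an algebra of sets of flows, which needs a congruence proof and a separate effective description of its operations.

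We use no flows and do not bound runs. A target involving $K$ processes depends only on which of $2K$ suitably chosen nodes are joined by paths. These nodes, with paths drawn as edges, form a pebble-passing system again. Hence the original HR operations apply to them, and no new algebra is needed. The resulting algorithm takes single exponential time for unary targets, the encoding used in~\cite{BISV}, and double exponential time for binary ones. For \pspace-hardness we use ordinary finite automata in place of two-way automata. A variant for tree automata, not needed for the theorem, gives \exptime-hardness (Proposition~\ref{prop:hard}).

The one general fact that we need about grammars is Lemma~\ref{lem:annot}. It also gives the first theorem (Theorem~\ref{thm:sound}), where it replaces three algebras, their congruence proofs and the Filtering Theorem. Sections~\ref{sec:count} and~\ref{sec:pebble} are independent of each other. We use no result of~\cite{BISV}; the only results quoted without proof are two classical hardness theorems.

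\paragraph{Related Work}
The model and the abstraction are those of~\cite{BISV}, and our comparisons refer to its arXiv version. We know of no other proof of either theorem. Counting processes goes back to German and Sistla~\cite{GS}, and simulating derivations by a Petri net to Esparza~\cite{Esparza}. Lemma~\ref{lem:annot} is the usual product of a grammar with a nondeterministic tree automaton (see~\cite{CE,TATA}). We save an exponential by not determinizing this automaton; that saving is not specific to our summaries.

Reducing a token-passing network to the connections among a few observed processes is an idea of Clarke et al.~\cite{CTTV}, developed in~\cite{AJKR,AR}. Here the number of pebbles is unbounded and they block one another, and Lemma~\ref{lem:small} shows that this does no harm. The exchange argument of Lemma~\ref{lem:jump} is folklore for unlabeled pebbles (see, e.g.,~\cite{CDP}). Lengauer and Wanke~\cite{LW} decide properties of context-free graph languages from finite summaries, and Wanke~\cite{Wanke} proves \exptime-completeness of connectivity problems for such languages. Our \pspace\ reduction keeps the layered layout used in~\cite{BISV}. The \exptime\ reduction checks a run by a depth-first walk, as is customary for tree-walking automata.

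\section{Preliminaries}

\subsection{Petri Nets}

A \emph{marking} is a multiset of places, written as a formal sum. A \emph{net} consists of finitely many places and finitely many transitions $x\leadsto y$, where $x$ and $y$ are markings. Such a transition can fire from any marking $\mu\geq x$, and yields $\mu-x+y$. A \emph{Petri net} is a net with an initial marking.

\subsection{Parameterized Systems}

Fix a finite set $\ptypes$ of \emph{process types}. A type $p$ is a finite automaton with states $Q_p$ and initial state $\init(p)$. Each of its transitions $t$ leads from a state $\pre{t}$ to a state $\post{t}$, and is either \emph{internal} or \emph{observable}. The sets $Q_p$ are disjoint, and $Q_\ptypes$ is their union. We also use \emph{source labels} $\sigma$, each having a type $\ptype(\sigma)$, and write $\init(\sigma)$ for $\init(\ptype(\sigma))$.

A \emph{system} $S$ is a finite graph in which each vertex $v$ has a type $\lambda(v)$. An edge from $u$ to $v$ is labeled by a pair $(t,t')$ of observable transitions of $\lambda(u)$ and $\lambda(v)$, respectively. Some vertices, the \emph{sources}, carry one source label each, of their own type, and no label is used twice. The other vertices are \emph{inner}. Isomorphic systems are identified.

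The net $\net(S)$ has a place $(q,v)$ for each vertex $v$ and each $q\in Q_{\lambda(v)}$. Its transitions are
\[
(\pre{t},v)\leadsto(\post{t},v)
\qquad\text{and}\qquad
(\pre{t},u)+(\pre{t'},v)\leadsto(\post{t},u)+(\post{t'},v),
\]
the first for each vertex $v$ and internal transition $t$ of $\lambda(v)$, the second for each edge from $u$ to $v$ labeled $(t,t')$. The \emph{behavior} of $S$ is this net with the initial marking $\mu_S=\sum_v(\init(\lambda(v)),v)$. The \emph{count} of a state $q$ in a marking $\mu$ is $\#\mu(q)=\sum_v\mu(q,v)$.

\subsection{Algebras}

The HR operations on systems are the following:
\begin{itemize}
\item the constant $a_{\sigma,\sigma'}$, for $\sigma\neq\sigma'$, is one $a$-labeled edge from a $\sigma$-source to a $\sigma'$-source;
\item $\restrict_\tau$ erases the source labels outside the finite set $\tau$;
\item $\rename_\alpha$ applies a finite type-preserving permutation $\alpha$ to the source labels;
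\item $S_1\oplus S_2$ is the disjoint union, in which equally labeled sources are then fused, as are duplicate edges.
\end{itemize}
Note that \emph{inner vertices stay inner and are never fused}, and that only $\restrict$ creates them. We write $[\![\theta]\!]$ for the value of a ground term $\theta$.

\subsection{Grammars}

A \emph{grammar} $\Gamma$ has finitely many nonterminals, some of which are \emph{axioms}, and finitely many rules $X\to\rho$, where $\rho$ is a term built from HR operations and nonterminals. Its language $\lang(\Gamma)$ consists of the values of the ground terms derived from axioms. We call these systems its \emph{instances}. We write $|\Gamma|$ for the size of $\Gamma$ and $\Sigma_\Gamma$ for the set of source labels that it mentions.

By naming subterms with fresh nonterminals, we may assume that every rule has the form $X\to\aop(X_1,\ldots,X_r)$ with $0\leq r\leq2$, where $X\to Y$ is read as $X\to\rename_{\mathrm{id}}(Y)$. A nonterminal is \emph{productive} if it derives a ground term. The productive nonterminals are found in polynomial time, by repeatedly marking the left side of a rule all of whose right-side nonterminals are marked.

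\begin{definition}
Given $\Gamma$, a set $\mathcal{Q}\subseteq Q_\ptypes$ and a \emph{target} $m:\mathcal{Q}\to\nat$, the problem $\Reach(\Gamma,\mathcal{Q},m)$ asks whether the behavior of some instance reaches a marking $\mu$ with $\#\mu=m$ on $\mathcal{Q}$. The problem $\Cover(\Gamma,\mathcal{Q},m)$ asks the same with $\#\mu\geq m$ on $\mathcal{Q}$.
\end{definition}

Let $R$ assign to each system a set of systems, its \emph{summaries}. We call $R$ \emph{compositional} if, for every operation $\aop$ and all $S_1,\ldots,S_r$,
\begin{equation}\label{eq:comp}
R(\aop(S_1,\ldots,S_r))=\bigcup_{H_1\in R(S_1),\,\ldots,\,H_r\in R(S_r)}R(\aop(H_1,\ldots,H_r)).
\end{equation}
This always holds for constants. Suppose that a finite set $\mathcal{H}$ contains all summaries of systems with labels in $\Sigma_\Gamma$. The \emph{annotated grammar} has nonterminals $X^H$, for $H\in\mathcal{H}$, and has the rule
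\[
X^H\to\aop(X_1^{H_1},\ldots,X_r^{H_r})
\]
whenever $X\to\aop(X_1,\ldots,X_r)$ is a rule of $\Gamma$ and $H\in R(\aop(H_1,\ldots,H_r))$.

\begin{lemma}\label{lem:annot}
If $R$ is compositional, then $X^H$ derives a ground term $\theta$ iff $X$ derives $\theta$ and $H\in R([\![\theta]\!])$.
\end{lemma}
\begin{proof}
Let $\theta=\aop(\theta_1,\ldots,\theta_r)$. By induction, $X^H$ derives $\theta$ iff two conditions hold. First, $\Gamma$ has a rule $X\to\aop(X_1,\ldots,X_r)$ such that each $X_j$ derives $\theta_j$. Second, $H\in R(\aop(H_1,\ldots,H_r))$ for some $H_j\in R([\![\theta_j]\!])$. The first says that $X$ derives $\theta$. By~\eqref{eq:comp}, the second says that $H\in R([\![\theta]\!])$. \qed
\end{proof}

\section{Counting Abstraction}\label{sec:count}

We obtain the abstraction of~\cite{BISV} by folding systems, rather than their behaviors.

\subsection{Folding}

The \emph{fold} $\phi(S)$ is obtained from $S$ by merging the inner vertices of each type into one inner vertex and deleting duplicate edges. This may create loops. We name each source of $\phi(S)$ by its label and each inner vertex by its type, and write $\phi(v)$ for the image of a vertex $v$. There are finitely many folds with labels in $\Sigma_\Gamma$, since they are graphs on subsets of $\Sigma_\Gamma\uplus\ptypes$.

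The net $\net(\phi(S))$ is the \emph{folded net} of~\cite{BISV}: it identifies the places $(q,u)$ and $(q,v)$ for inner vertices $u,v$, and then identifies equal transitions.

\begin{lemma}\label{lem:fold}
The map $S\mapsto\{\phi(S)\}$ is compositional.
\end{lemma}
\begin{proof}
Inner vertices stay inner. So any two vertices merged by folding $S_j$ are also merged by folding $\aop(S_1,\ldots,S_r)$, and folding the arguments first does not change the final fold. \qed
\end{proof}

Build the annotated grammar for this map and delete its unproductive nonterminals. Let $N_1,\ldots,N_n$ be the distinct nets $\net(H)$ for the remaining $X^H$ with $X$ an axiom of $\Gamma$. Let $\Gamma_i$ be the annotated grammar whose axioms are those of these $X^H$ that satisfy $\net(H)=N_i$. By Lemma~\ref{lem:annot}, the $N_i$ are exactly the folded nets of the instances of $\Gamma$, and
\begin{equation}\label{eq:split}
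\lang(\Gamma_i)=\{S\in\lang(\Gamma)\mid\net(\phi(S))=N_i\}.
\end{equation}

\subsection{Initial Markings}

The Petri net $\mathfrak{N}(\Gamma_i)$ extends $N_i$. It has in addition any missing places $(q,p)$, for $p\in\ptypes$ and $q\in Q_p$, and the \emph{control places}: a place $\mathit{start}$ and the nonterminals of $\Gamma_i$. Its initial marking is one token on $\mathit{start}$. For each axiom $X^H$ and each rule $X^H\to\aop(X_1^{H_1},\ldots,X_r^{H_r})$, respectively, we add the transition
\begin{align*}
\mathit{start}&\leadsto X^H+\sum_{\sigma\text{ source of }H}(\init(\sigma),\sigma),\\
X^H&\leadsto X_1^{H_1}+\cdots+X_r^{H_r}+\sum_{\sigma\in D}(\init(\sigma),\ptype(\sigma)).
\end{align*}
Here $D$ is the set of labels of $H_1$ outside $\tau$ if $\aop=\restrict_\tau$, and is empty otherwise.

This is the construction of~\cite{BISV}, with two conventions made explicit. A nonterminal that occurs twice in a rule receives two tokens. A source that remains visible in the instance receives its token in its own place, which is included in the count $\#$. If the instances have no sources, $\#\mu(q)$ is just the content of the single place for $q$.

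We extend $\phi$ additively to markings by $\phi(q,v)=(q,\phi(v))$.

\begin{lemma}\label{lem:init}
For each $S\in\lang(\Gamma_i)$, the marking $\phi(\mu_S)$ is reachable in $\mathfrak{N}(\Gamma_i)$.
\end{lemma}
\begin{proof}
Fire, in order, the transitions for the axiom and the rules of a derivation of $S$. The control tokens are the nonterminal occurrences in the current term, so none is left at the end. By Lemma~\ref{lem:annot}, each annotation has the same source labels as the system derived from it. Hence the axiom supplies the initial token of each source of $S$, and each $\restrict$ rule supplies the initial token of each vertex that it makes inner. Every inner vertex is made so exactly once. \qed
\end{proof}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
From $\Gamma$ one can compute the folded nets $N_1,\ldots,N_n$ of its instances and grammars $\Gamma_1,\ldots,\Gamma_n$ satisfying~\eqref{eq:split}. For every target $m:\mathcal{Q}\to\nat$:
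\begin{enumerate}
\item if no $\mathfrak{N}(\Gamma_i)$ reaches a marking $\nu$ with empty control places and $\#\nu=m$ on $\mathcal{Q}$, then $\Reach(\Gamma,\mathcal{Q},m)$ has a negative answer;
\item if no $\mathfrak{N}(\Gamma_i)$ reaches a marking $\nu$ with $\#\nu\geq m$ on $\mathcal{Q}$, then $\Cover(\Gamma,\mathcal{Q},m)$ has a negative answer.
\end{enumerate}
\end{theorem}
\begin{proof}
The constructions above are effective. Suppose that the behavior of an instance $S$ reaches $\mu$, and choose $i$ with $S\in\lang(\Gamma_i)$. If $x\leadsto y$ is a transition of $\net(S)$, then $\phi(x)\leadsto\phi(y)$ is a transition of $N_i$. Since $\phi$ is additive, it maps the run from $\mu_S$ to $\mu$ to a run from $\phi(\mu_S)$ to $\phi(\mu)$. By Lemma~\ref{lem:init}, $\mathfrak{N}(\Gamma_i)$ reaches $\phi(\mu)$. This marking has empty control places and the same counts as $\mu$, which proves both points. \qed
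\end{proof}

\begin{remark}
No precision is lost by our choice of the $\Gamma_i$. The added transitions consume only control tokens, which $N_i$ never touches, so they can be moved to the front of any run. There they spell a derivation, which is complete if the control places end up empty. Otherwise it can be completed, and this only adds tokens outside the control places. Thus the two tests are exactly reachability and coverability in the folded behaviors of the instances.
\end{remark}

\section{A Decidable Fragment}\label{sec:pebble}

\subsection{Pebble-Passing Systems}

In a \emph{pebble-passing system}, each type $p$ has two states, $q^p_\top$ (a pebble) and $q^p_\bot$ (a hole), either of which may be initial. Its only transitions are the observable transitions $\mathsf{send}$, from $q^p_\top$ to $q^p_\bot$, and $\mathsf{recv}$, from $q^p_\bot$ to $q^p_\top$. Edges are labeled $(\mathsf{send},\mathsf{recv})$ or $(\mathsf{recv},\mathsf{send})$.

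Directing each edge from sender to receiver, we view such a system as a directed graph. A \emph{configuration} is the set of vertices that hold a pebble. A \emph{move} sends a pebble along an edge to a vertex that has none. A system \emph{covers} $m$ if it can reach a configuration with at least $m(q)$ vertices in state $q$, for every $q\in\mathcal{Q}$. We put
\[
k=|\Sigma_\Gamma|,\qquad K=\sum_{q\in\mathcal{Q}}m(q).
\]

\begin{theorem}\label{thm:pebble}
For grammars of pebble-passing systems, $\Cover$ is \pspace-hard and is decidable in time $|\Gamma|^{O(1)}\cdot2^{O((k+K)^2)}$. In particular, it is in \twoexptime\ for binary targets and in \exptime\ for unary targets.
\end{theorem}

We first show that coverability can be tested on small samples of a system (Lemma~\ref{lem:small}). We then show that sampling is compositional (Lemma~\ref{lem:sample}), so that Lemma~\ref{lem:annot} computes the samples of all instances. The lower bound comes last.

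\subsection{Firing Sequences}

\begin{lemma}\label{lem:jump}
Let $C$ be a configuration, $u\in C$ and $v\notin C$. If there is a path from $u$ to $v$, then $(C\setminus\{u\})\cup\{v\}$ is reachable from $C$.
\end{lemma}
\begin{proof}
We use induction on the length of a simple path from $u$ to $v$, for all configurations at once. A single edge is a move. Otherwise, let $w$ be an intermediate vertex. If $w\notin C$, transfer a pebble from $u$ to $w$, and then from $w$ to $v$. If $w\in C$, transfer a pebble from $w$ to $v$, and then from $u$ to $w$. \qed
\end{proof}

Let $U$ be a set of vertices of $S$ consisting of all the sources and at most $2K$ inner vertices. The \emph{sample} $S^+[U]$ is the system on $U$, with the same types and source labels, that has an edge from $u$ to $v\neq u$ whenever $S$ has a path from $u$ to $v$.

\begin{lemma}\label{lem:small}
A pebble-passing system covers $m$ iff one of its samples does.
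\end{lemma}
\begin{proof}
``$\Leftarrow$'' By Lemma~\ref{lem:jump}, $S$ can replay each move of a sample, with no net effect on the other vertices. The vertices outside the sample can only increase the counts.

``$\Rightarrow$'' Take a run from the initial configuration $I$ to a configuration $C$ that meets the target. Draw an arrow from the initial position of each pebble to its final position. Each vertex of $I$ has one outgoing arrow, each vertex of $C$ has one incoming arrow, and there are no others. So the arrows form disjoint cycles and chains, where the chains start at the vertices of $I\setminus C$ and end at those of $C\setminus I$. Taking the two ends of each chain partitions the vertices whose state has changed into pairs $(u,v)$, such that $u\in I$, $v\notin I$ and $S$ has a path from $u$ to $v$.

Choose a set $W$ of $K$ vertices that witnesses the target: for each $q\in\mathcal{Q}$, it contains $m(q)$ vertices whose final state is $q$. Let $U$ consist of $W$, the partners of its paired vertices, and the sources. Then $U$ has at most $2K$ inner vertices. In $S^+[U]$, the pairs that meet $W$ are disjoint edges, each leading from a pebble to a hole. Move along each of them once. The result agrees with $C$ on $W$, so the sample covers $m$. \qed
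\end{proof}

\subsection{Samples}

\begin{lemma}\label{lem:sample}
The map that assigns to each pebble-passing system its set of samples is compositional.
\end{lemma}
\begin{proof}
Let $S=\aop(S_1,\ldots,S_r)$ with $r\in\{1,2\}$, and view each $S_j$ as a subgraph of $S$ with vertex set $V_j$. Take samples $H_j=S_j^+[U_j]$ and let $H=\aop(H_1,\ldots,H_r)$. Then $H$ has the same sources as $S$, and its vertex set is $U'=\bigcup_jU_j$.

Two vertices of $U'$ are joined by a path in $H$ iff they are in $S$. Indeed, each edge of $H$ stands for a path of $S$. Conversely, cut a simple path of $S$ wherever it switches between $S_1$ and $S_2$. The vertices common to $S_1$ and $S_2$ are sources of both, and so lie in $U_1\cap U_2$. Each piece is therefore a path of some $S_j$ with both ends in $U'\cap V_j=U_j$, and gives an edge of $H_j$.

Hence the samples of $H$ are exactly the samples $S^+[U]$ with $U\subseteq U'$. Every sample $S^+[U]$ arises in this way: let $U_j$ consist of $U\cap V_j$ and the sources of $S_j$. This set has at most $2K$ inner vertices of $S_j$, because these are also inner in $S$. \qed
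\end{proof}

\begin{proof}[of Theorem~\ref{thm:pebble}, upper bound]
Let $d=k+2K$, and let $\mathcal{H}$ be the set of pebble-passing systems, viewed as directed graphs, with labels in $\Sigma_\Gamma$ and at most $2K$ inner vertices. Each has at most $d$ vertices, so $|\mathcal{H}|=2^{O(d^2)}$. The samples of $\aop(H_1,\ldots,H_r)$, a graph with at most $2d$ vertices, can be listed and compared up to isomorphism by brute force in time $2^{O(d^2)}$. We can thus build the annotated grammar and find its productive nonterminals in time $|\Gamma|^{O(1)}\cdot2^{O(d^2)}$.

By Lemmas~\ref{lem:annot} and~\ref{lem:sample}, the samples of the instances are the systems $H$ such that $X^H$ is productive for some axiom $X$. By Lemma~\ref{lem:small}, the answer is positive iff one of these covers $m$. We test each one by exploring its at most $2^d$ configurations. \qed
\end{proof}

If $\ptypes$ is part of the input, the running time is multiplied by $|\ptypes|^{O(K+1)}$, which does not affect the complexity classes.

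\subsection{Lower Bounds}

We use three types. The type $\mathit{full}$ starts with a pebble, and the types $\mathit{wire}$ and $\mathit{goal}$ start with a hole. The target concerns only the state $q^{\mathit{goal}}_\top$. We abbreviate $(\mathsf{send},\mathsf{recv})_{\sigma,\sigma'}$ by $[\sigma,\sigma']$.

\begin{proof}[of Theorem~\ref{thm:pebble}, lower bound]
It is \pspace-complete to decide whether given deterministic finite automata $A_1,\ldots,A_n$ accept a common word~\cite{Kozen}. Assume that they are complete and have disjoint state sets, with union $B$ and joint transition function $\delta$. Let $A_i$ have initial state $x_i$ and final states $F_i\neq\emptyset$.

Take source labels $s_i$ of type $\mathit{full}$, $g_i$ of type $\mathit{goal}$, and $x,x'$ of type $\mathit{wire}$ for each $x\in B$. Let $B'$ be the set of primed labels, and let $\alpha$ swap each $x$ with $x'$. The grammar has axiom $Z$ and rules
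\begin{align*}
X&\to\textstyle\bigoplus_i\,[s_i,x_i],\\
X&\to\textstyle\rename_\alpha\,\restrict_{B'}\bigl(X\oplus\bigoplus_{x\in B}[x,\delta(x,a)']\bigr)\quad\text{for each letter }a,\\
Z&\to\textstyle X\oplus\bigoplus_i\bigoplus_{x\in F_i}[x,g_i].
\end{align*}
It has one instance for each word $a_1\cdots a_\ell$. This is the layered graph with edges from $s_i$ to $(x_i,0)$, from $(x,j-1)$ to $(\delta(x,a_j),j)$ for $1\leq j\leq\ell$, and from $(x,\ell)$ to $g_i$ for $x\in F_i$. The parts belonging to different automata are disjoint. Part $i$ has one pebble and one goal vertex, and the pebble can reach the goal iff $A_i$ accepts the word. So the target $m(q^{\mathit{goal}}_\top)=n$ is coverable iff the automata accept a common word. The reduction is polynomial, even with $n$ in unary. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:pebble}. Replacing words by trees gives the exact complexity.

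\begin{proposition}\label{prop:hard}
For grammars of pebble-passing systems, $\Cover$ is \exptime-hard already for $K=1$. Hence it is \exptime-complete for unary targets.
\end{proposition}
\begin{proof}
It is \exptime-complete to decide whether given bottom-up tree automata $A_1,\ldots,A_n$ over a ranked alphabet accept a common tree~\cite{Seidl,Veanes}. Assume that their state sets are disjoint, that their sets $F_i$ of final states are nonempty, and that each has a transition for every symbol (other symbols can be deleted).

Take labels $s$ of type $\mathit{full}$ and $g$ of type $\mathit{goal}$. Take also labels $\lab{i}{j}$ and $\lab{x}{j}$ of type $\mathit{wire}$, where $i$ is the index of an automaton, $x$ is a state, and $j$ ranges from $0$ to the largest rank. Let $\tau$ be the set of labels with second component $0$, and let $\alpha_j$ swap the second components $0$ and $j$. For a transition $e:f(x_1,\ldots,x_r)\to x$ of $A_i$, put $D_e=[\lab{i}{0},\lab{x}{0}]$ if $r=0$, and otherwise
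\[
D_e=[\lab{i}{0},\lab{i}{1}]\oplus\bigoplus_{1\leq j<r}[\lab{x_j}{j},\lab{i}{j+1}]\oplus[\lab{x_r}{r},\lab{x}{0}].
\]
The grammar has axiom $Z$ and the following rules, for each symbol $f$ of rank $r$ and each $f$-transition $e$ of each $A_i$:
\begin{align*}
X&\to\restrict_\tau\bigl(\rename_{\alpha_1}(X)\oplus\cdots\oplus\rename_{\alpha_r}(X)\oplus Y_{f,1}\oplus\cdots\oplus Y_{f,n}\bigr),\\
Y_{f,i}&\to D_e,\\
Z&\to\textstyle X\oplus[s,\lab{1}{0}]\oplus\bigoplus_{i<n}\bigoplus_{x\in F_i}[\lab{x}{0},\lab{i+1}{0}]\oplus\bigoplus_{x\in F_n}[\lab{x}{0},g].
\end{align*}

A derivation from $X$ chooses a tree and, at each node, one transition of each automaton for the symbol of that node. Its value is a disjoint union of $n$ parts. Part $i$ has exactly two sources: an \emph{entry} $\lab{i}{0}$, and an \emph{exit} $\lab{x}{0}$ without outgoing edges, where $x$ is the result of the transition of $A_i$ chosen at the root.

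We show by induction that the exit is reachable from the entry iff the transitions chosen for $A_i$ form a run. This is clear for a leaf. Otherwise, let $f(x_1,\ldots,x_r)\to x$ be the transition at the root. A path from the entry first goes to the entry of subtree $1$. It can leave subtree $j$ only through the exit of that subtree, which by induction is reachable iff the choices there form a run. That exit has an outgoing edge iff this run ends in $x_j$. The edge then leads to the entry of subtree $j+1$, or to $\lab{x}{0}$ if $j=r$. This proves the claim.

An instance has one pebble, at $s$, and one goal vertex, $g$. The pebble can reach $g$ iff it can cross parts $1,\ldots,n$ in turn, leaving each through a final state. This means that all $n$ choices are accepting runs on the chosen tree. So $m(q^{\mathit{goal}}_\top)=1$ is coverable iff the automata accept a common tree. \qed
\end{proof}

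\section{Conclusions}

Both verification theorems of~\cite{BISV} follow by running the grammar on systems of bounded size. Folds over-approximate the behaviors of arbitrary process types, and samples decide coverability for pebble-passing ones. For unary targets, the resulting \exptime\ bound is optimal.

\begin{thebibliography}{99}

\bibitem{AJKR}
B.~Aminof, S.~Jacobs, A.~Khalimov, and S.~Rubin.
Parameterized model checking of token-passing systems.
In \emph{VMCAI}, 2014. arXiv:1311.4425.

\bibitem{AR}
B.~Aminof and S.~Rubin.
Model checking parameterised multi-token systems via the composition method.
In \emph{IJCAR}, 2016.

\bibitem{BISV}
M.~Bozga, R.~Iosif, A.~Sangnier, and N.~Villani.
Counting abstraction for the verification of structured parameterized networks.
arXiv:2502.15391, 2025. Conference version: Counting abstraction and decidability for the verification of structured parameterized networks, in \emph{CAV}, 2025.

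\bibitem{CDP}
G.~C\u{a}linescu, A.~Dumitrescu, and J.~Pach.
Reconfigurations in graphs and grids.
\emph{SIAM J. Discrete Math.}, 22(1):124--138, 2008.

\bibitem{CTTV}
E.~Clarke, M.~Talupur, T.~Touili, and H.~Veith.
Verification by network decomposition.
In \emph{CONCUR}, 2004.

\bibitem{TATA}
H.~Comon et al.
\emph{Tree Automata Techniques and Applications}. 2007.

\bibitem{CE}
B.~Courcelle and J.~Engelfriet.
\emph{Graph Structure and Monadic Second-Order Logic: A Language-Theoretic Approach}.
Cambridge University Press, 2012.

\bibitem{Esparza}
J.~Esparza.
Petri nets, commutative context-free grammars, and basic parallel processes.
In \emph{FCT}, 1995.

\bibitem{GS}
S.~M. German and A.~P. Sistla.
Reasoning about systems with many processes.
\emph{J. ACM}, 39(3):675--735, 1992.

\bibitem{Kozen}
D.~Kozen.
Lower bounds for natural proof systems.
In \emph{FOCS}, pages 254--266, 1977.

\bibitem{LW}
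T.~Lengauer and E.~Wanke.
Efficient decision procedures for graph properties on context-free graph languages.
\emph{J. ACM}, 40(2):368--393, 1993.

\bibitem{Seidl}
H.~Seidl.
Haskell overloading is DEXPTIME-complete.
\emph{Inform. Process. Lett.}, 52(2):57--60, 1994.

\bibitem{Veanes}
M.~Veanes.
On computational complexity of basic decision problems of finite tree automata.
UPMAIL Technical Report 133, Uppsala University, 1997.

\bibitem{Wanke}
E.~Wanke.
The complexity of connectivity problems on context-free graph languages.
In \emph{FCT}, LNCS 380, 1989.

\end{thebibliography}

\end{document}
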